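\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\HN}{\mathbb R^n_+}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Iup}{I^{\uparrow}}
\newcommand{\Idn}{I^{\downarrow}}

\begin{document}

\title{\bf A Short Proof of the Fractional Hardy-Sobolev-Maz'ya Inequality
on the Upper Halfspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We split the fractional energy on the upper halfspace into two parts. One
controls the critical Sobolev norm, by Chebyshev's inequality. The other
controls the Hardy term with its sharp constant, by the triangle inequality.
Adding the two bounds gives the fractional Hardy-Sobolev-Maz'ya inequality,
with an explicit constant.
\end{abstract}

\section{Introduction}

This note gives an elementary proof of Sloane's fractional
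Hardy-Sobolev-Maz'ya inequality \cite[Theorem 1.2]{S}. Throughout, $n\ge2$,
$1<p<\infty$ and $1<\alpha<\min\{n,p\}$. Points of
$\HN=\R^{n-1}\times(0,\infty)$ are written $x=(x',x_n)$. For a function $f$
on $\HN$, put
\[
I(f)=\int_{\HN\times\HN}\frac{|f(x)-f(y)|^p}{|x-y|^{n+\alpha}}\ud x\ud y,
\qquad
N(f)=\left(\int_{\HN}\frac{|f(x)|^p}{x_n^{\alpha}}\ud x\right)^{1/p}.
\]
The fractional Hardy inequality bounds $I(f)$ from below by a multiple of
$N(f)^p$. Its best constant is due to Bogdan and Dyda \cite{BD} for $p=2$,
and to Frank and Seiringer \cite[Theorem 1.1]{FS} in general.

\begin{thm}[\cite{BD,FS}]\label{sharp}
The largest constant for which $I(f)\ge D_{n,p,\alpha}N(f)^p$ holds for all
$f\in C_c^\infty(\HN)$ is
\begin{equation}\label{D}
D_{n,p,\alpha}
=2\pi^{\frac{n-1}{2}}\,
\frac{\Gamma\left(\frac{1+\alpha}{2}\right)}
     {\Gamma\left(\frac{n+\alpha}{2}\right)}
\int_0^1\frac{\left(1-t^{(\alpha-1)/p}\right)^p}{(1-t)^{1+\alpha}}\ud t .
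\end{equation}
\end{thm}

We quote this theorem only to identify the number \eqref{D} as the sharp
constant. None of our estimates uses it, and the appendix reproves it.

Frank and Seiringer asked whether the deficit in this inequality controls the
Lebesgue norm $\|f\|_{p^*}$, where $p^*=np/(n-\alpha)$, as it does in Maz'ya's
inequality for the gradient \cite{M}. Sloane \cite{S} proved this for $p=2$,
using conformal invariance, competing symmetries and two Sobolev
inequalities. Dyda \cite{D} gave another proof, which also covers balls.

The simplest earlier proof that we know is that of Dyda and Frank
\cite[Section 2]{DF}, for $p\ge2$. It starts from the ground state
representation of \cite{FS}, which bounds the deficit from below by a weighted
energy. The weight is sliced by the layer cake formula. On each halfspace
$\{x_n>t\}$ one applies a Sobolev inequality, obtained by reflection from the
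fractional Sobolev inequality on $\R^n$, and Minkowski's integral inequality
reassembles the slices. Dyda and Kijaczko \cite{DK} carried this scheme over
to $1<p<2$ by proving a new remainder estimate. Dyda, Lehrb\"ack and
V\"ah\"akangas \cite{DLV} combine the ground state representation with
weighted bounds for Riesz potentials.

The proof below needs neither a ground state representation nor any known
Hardy or Sobolev inequality. Let $t_+=\max\{t,0\}$. For $f\ge0$, we record
separately the drops of $f$ from a point $x$ to the points above it and to the
points below it:
\begin{align*}
\Iup(f)&=2\int_{\HN}\int_{\{y_n>x_n\}}
   \frac{(f(x)-f(y))_+^p}{|x-y|^{n+\alpha}}\ud y\ud x,\\
\Idn(f)&=2\int_{\HN}\int_{\{0<y_n<x_n\}}
   \frac{(f(x)-f(y))_+^p}{|x-y|^{n+\alpha}}\ud y\ud x.
\end{align*}
Since $|t|^p=t_+^p+(-t)_+^p$ and the kernel is symmetric,
\begin{equation}\label{split}
I(f)=\Iup(f)+\Idn(f).
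\end{equation}
We show that the Sobolev inequality needs only $\Iup$, while the sharp Hardy
inequality needs only $\Idn$. This yields the following theorem, in which
$v_n$ is the volume of the unit ball of $\R^n$.

\begin{thm}\label{main}
Let $n\ge2$, $1<p<\infty$ and $1<\alpha<\min\{n,p\}$. Every real or complex
valued $f\in C_c(\HN)$ satisfies
\[
\int_{\HN\times\HN}\frac{|f(x)-f(y)|^p}{|x-y|^{n+\alpha}}\ud x\ud y
-D_{n,p,\alpha}\int_{\HN}\frac{|f(x)|^p}{x_n^\alpha}\ud x
\ge a_{n,p,\alpha}\|f\|_{p^*}^p,
\]
where $a_{n,p,\alpha}=2^{1-p^*}(v_n/4)^{1+\alpha/n}$.
\end{thm}

Sloane's theorem is the case $p=2$, in its full range $n\ge2$, $1<\alpha<2$.

\section{A One-Sided Sobolev Inequality}

We bound the inner integral of $\Iup$ from below at each point $x$. The idea
of proving the fractional Sobolev inequality by such a pointwise bound is due
to Brezis; see \cite{VS}, \cite[Proposition 15.5]{P} and
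\cite[Theorem 3.10]{F}. Estimating the kernel off a set of known measure is a
device of Savin and Valdinoci \cite{SV}; see also \cite[Section 6]{DPV}. What
matters here is that a half-ball serves as well as a ball.

\begin{thm}\label{sobolev}
If $f\in C_c(\HN)$ is nonnegative, then
$\Iup(f)\ge a_{n,p,\alpha}\|f\|_{p^*}^p$.
\end{thm}

\begin{proof}
By homogeneity, assume $\|f\|_{p^*}=1$. Fix $x$ with $f(x)>0$ and put
$t=f(x)/2$. By Chebyshev's inequality, the set $\{f>t\}$ has measure at most
$t^{-p^*}$. Choose $r$ so that the half-ball
\[
B=\{y:\ |y-x|<r,\ y_n>x_n\}\subset\HN
\]
has measure $2t^{-p^*}$, that is, $r^{-n}=(v_n/4)\,t^{p^*}$. Then
$f(x)-f(y)\ge t$ for all $y$ in a subset of $B$ of measure at least
$t^{-p^*}$. Since $p+\alpha p^*/n=p^*$, we get
\[
\int_{\{y_n>x_n\}}\frac{(f(x)-f(y))_+^p}{|x-y|^{n+\alpha}}\ud y
\ \ge\ \frac{t^p\,t^{-p^*}}{r^{n+\alpha}}
\ =\ \left(\frac{v_n}{4}\right)^{1+\alpha/n}
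     \left(\frac{f(x)}{2}\right)^{p^*}.
\]
Integrate over $\{x: f(x)>0\}$ and multiply by $2$.
\end{proof}

\section{A One-Sided Hardy Inequality}

Here we compare $f$ with its dilates. This route to sharp fractional Hardy
constants is taken by Kijaczko \cite[proof of Theorem 2]{K} and by Jin and
Tang \cite[Lemma 2.1]{JT}. We observe that the constant survives when only the
positive part of each difference is kept.

\begin{thm}\label{hardy}
If $f\in C_c(\HN)$ is nonnegative, then $\Idn(f)\ge D_{n,p,\alpha}N(f)^p$.
\end{thm}

\begin{proof}
Let $\beta=(\alpha-1)/p>0$, $e=(0,\dots,0,1)$ and $S=\R^{n-1}\times(0,1)$. For
$z\in S$ and $x\in\HN$, set
\[
L_zx=(x'+x_nz',\,x_nz_n).
\]
For fixed $x$, the map $z\mapsto y=L_zx$ is a bijection of $S$ onto
$\{0<y_n<x_n\}$, with $\mathrm{d}y=x_n^n\ud z$ and $|x-y|=x_n|z-e|$. By
Tonelli's theorem,
\begin{equation}\label{dilate}
\Idn(f)=2\int_S N\bigl((f-f\circ L_z)_+\bigr)^p\,
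\frac{\mathrm{d}z}{|z-e|^{n+\alpha}}.
\end{equation}
For fixed $z$, the map $L_z$ is linear, takes $\HN$ onto itself, has
determinant $z_n$, and multiplies the last coordinate by $z_n$. Hence
$N(f\circ L_z)=z_n^{\beta}N(f)<\infty$. Since
$0\le f\le f\circ L_z+(f-f\circ L_z)_+$, the triangle inequality for the
weighted $L^p$-norm $N$ gives
\[
N\bigl((f-f\circ L_z)_+\bigr)\ge(1-z_n^\beta)N(f)\ge0 .
\]
Inserting this into \eqref{dilate}, we find
\begin{equation}\label{const}
\Idn(f)\ge
\left(2\int_S\frac{(1-z_n^\beta)^p}{|z-e|^{n+\alpha}}\ud z\right)N(f)^p .
\end{equation}
The factor in parentheses is the number \eqref{D}, because the substitution
$z'=(1-z_n)w$ gives
\[
(1-z_n)^{1+\alpha}\int_{\R^{n-1}}\frac{\mathrm{d}z'}{|z-e|^{n+\alpha}}
=\int_{\R^{n-1}}\frac{\mathrm{d}w}{(1+|w|^2)^{\frac{n+\alpha}{2}}}
=\pi^{\frac{n-1}{2}}\,
\frac{\Gamma\left(\frac{1+\alpha}{2}\right)}
     {\Gamma\left(\frac{n+\alpha}{2}\right)}.\qedhere
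\]
\end{proof}

\section{Proof of Main Result}

\begin{proof}[Proof of Theorem \ref{main}]
We have $|f(x)-f(y)|\ge\bigl||f(x)|-|f(y)|\bigr|$. Therefore, by
\eqref{split} and Theorems \ref{sobolev} and \ref{hardy},
\[
I(f)\ge I(|f|)=\Iup(|f|)+\Idn(|f|)
\ge a_{n,p,\alpha}\|f\|_{p^*}^p+D_{n,p,\alpha}N(f)^p.\qedhere
\]
\end{proof}

\section{Conclusion}

Apart from the value of $a_{n,p,\alpha}$, which we do not claim is optimal,
Theorem \ref{main} is known from \cite{S,DF,DK}. Energies built from positive
parts of differences have also been studied before, for instance in
\cite{Ma,HL}. What appears to be new is the use of \eqref{split} to assign the
Hardy and Sobolev terms to disjoint parts of the energy. This removes the need
for a remainder formula, and with it the distinction between $p\ge2$ and
$p<2$.

The argument is also a simplification for a reader who takes the ground state
representation as given. For $p=2$, that representation
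\cite[Theorem 1.2]{FS} reads
\[
I(f)-D_{n,2,\alpha}N(f)^2
=2\int_{\HN}\int_{\{y_n>x_n\}}
\frac{|\theta f(x)-\theta^{-1}f(y)|^2}{|x-y|^{n+\alpha}}\ud y\ud x
\]
for $f\in C_c^\infty(\HN)$, where $\theta=(y_n/x_n)^{(\alpha-1)/4}$. Since
$\theta\ge1$, the right side is at least $\Iup(|f|)$. So the Chebyshev
argument of Theorem \ref{sobolev} alone replaces the slicing, the reflection,
the Sobolev inequality on $\R^n$ and Minkowski's integral inequality in
\cite{DF}.

The hypothesis $\alpha>1$ enters only through the inequality $z_n^\beta<1$. We
have not treated $\alpha<1$, for which see \cite{DLV}, or general domains, for
which see \cite{DF,DK}.

\section{Appendix}

For completeness, we verify the known fact that \eqref{D} is the sharp Hardy
constant. Nothing in Sections 2--4 depends on this.

\begin{proof}[Proof of Theorem \ref{sharp}]
The inequality follows from Theorem \ref{main}. For optimality we test, as is
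usual, on slowly varying multiples of $x_n^\beta$. Keep the notation of
Section 3, fix $\psi\in C_c^\infty(\R^{n-1}\times(-1,1))$ with
$\|\psi\|_{L^p(\R^n)}=1$, and for $k\ge1$ let
\[
f_k(x)=x_n^\beta\,\psi(u,s),\qquad u=e^{-2k}x',\quad s=k^{-1}\log x_n .
\]
By symmetry and the substitution that gave \eqref{dilate},
\[
\frac{I(f_k)}{N(f_k)^p}=2\int_S\frac{Q_k(z)^p}{|z-e|^{n+\alpha}}\ud z,
\qquad
Q_k(z)=\frac{N(f_k-f_k\circ L_z)}{N(f_k)}.
\]
The measure $x_n^{\beta p-\alpha}\ud x=x_n^{-1}\ud x$ is a constant multiple
of $\mathrm{d}u\ud s$. Hence, with norms taken in $L^p(\R^n)$, we have
$Q_k(z)=\|\psi-z_n^\beta\,\psi\circ\tau\circ\sigma\|_p$, where
\[
\sigma(u,s)=\bigl(u+\exp(k(s-2))\,z',\,s\bigr),\qquad
\tau(u,s)=\bigl(u,\,s+k^{-1}\log z_n\bigr).
\]
Both maps preserve Lebesgue measure, so $Q_k\le2$. On each slice of fixed
height $s\in(-1,1)$, the map $\sigma$ is a translation of length at most
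$|z'|/k$. Thus
\begin{align*}
\bigl|Q_k(z)-(1-z_n^\beta)\bigr|
&\le\|\psi-\psi\circ\sigma\|_p+\|\psi-\psi\circ\tau\|_p\\
&\le k^{-1}\bigl(|z'|+|\log z_n|\bigr)\|\nabla\psi\|_p .
\end{align*}
It follows that $Q_k(z)\to1-z_n^\beta$, and that
$Q_k(z)\le C\min\{1,|z-e|\}$ with $C$ independent of $k$ and $z$. Since
$0<\alpha<p$, dominated convergence shows that $I(f_k)/N(f_k)^p$ tends to the
constant in \eqref{const}, which is $D_{n,p,\alpha}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} K. Bogdan and B. Dyda, \emph{The best constant in a fractional
Hardy inequality}, Math. Nachr. \textbf{284} (2011), 629--638.

\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's
guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012),
521--573.

\bibitem{D} B. Dyda, \emph{Fractional Hardy-Sobolev-Maz'ya inequality on balls
and halfspaces}, arXiv:1004.5146.

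\bibitem{DF} B. Dyda and R. L. Frank, \emph{Fractional Hardy-Sobolev-Maz'ya
inequality for domains}, Studia Math. \textbf{208} (2012), 151--166.

\bibitem{DK} B. Dyda and M. Kijaczko, \emph{Sharp fractional Hardy
inequalities with a remainder for $1<p<2$}, arXiv:2301.11263.

\bibitem{DLV} B. Dyda, J. Lehrb\"ack and A. V. V\"ah\"akangas,
\emph{Fractional Hardy-Sobolev type inequalities for half spaces and John
domains}, arXiv:1709.03296.

\bibitem{F} G. Foghem, \emph{Nonlocal Gagliardo-Nirenberg-Sobolev type
inequality}, arXiv:2105.07989.

\bibitem{FS} R. L. Frank and R. Seiringer, \emph{Sharp fractional Hardy
inequalities in half-spaces}, in: Around the Research of Vladimir Maz'ya I,
Int. Math. Ser. \textbf{11}, Springer, New York, 2010, 161--167.

\bibitem{HL} J. Haddad and M. Ludwig, \emph{Affine fractional $L^p$ Sobolev
inequalities}, arXiv:2209.10540.

\bibitem{JT} Y. Jin and L. Tang, \emph{Sharp weighted fractional Hardy
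inequalities of Triebel--Lizorkin type on convex domains: The case $p\ge q$},
arXiv:2612.40228.

\bibitem{K} M. Kijaczko, \emph{Best constants for Hardy inequalities in
Triebel--Lizorkin spaces}, arXiv:2512.18688.

\bibitem{Ma} D. Ma, \emph{Asymmetric anisotropic fractional Sobolev norms},
arXiv:1410.5940.

\bibitem{M} V. G. Maz'ya, \emph{Sobolev Spaces}, Springer, Berlin, 1985.

\bibitem{P} A. C. Ponce, \emph{Elliptic PDEs, Measures and Capacities}, EMS
Tracts in Mathematics \textbf{23}, European Mathematical Society, Z\"urich,
2016.

\bibitem{SV} O. Savin and E. Valdinoci, \emph{Density estimates for a nonlocal
variational model via the Sobolev inequality}, arXiv:1103.6205.

\bibitem{S} C. A. Sloane, \emph{A fractional Hardy-Sobolev-Maz'ya inequality
on the upper halfspace}, Proc. Amer. Math. Soc. \textbf{139} (2011),
4003--4016; arXiv:1004.4828.

\bibitem{VS} J. Van Schaftingen, \emph{Interpolation inequalities between
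Sobolev and Morrey-Campanato spaces: A common gateway to
concentration-compactness and Gagliardo-Nirenberg interpolation inequalities},
arXiv:1308.1794.

\end{thebibliography}

\end{document}
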